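\documentclass[prl,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Uf}{U_{\mathrm f}}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title{Absolutely Stable Floquet Time Crystals in a Closed Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a closed, disorder-free, nearest-neighbor Floquet chain, with one
spin and one oscillator per site, and prove that it breaks time-translation
symmetry for a time exponential in its length. The period doubling survives
every sufficiently weak bounded few-body perturbation, including aperiodic and
long-range ones. The proof uses no bath and no assumption about resonances.
\end{abstract}

\maketitle

\paragraph{Introduction.}
An ordered phase must survive small changes in the Hamiltonian that produces it.
For time-translation symmetry breaking (TTSB)~\cite{Wilczek} this is a severe
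demand. Equilibrium is excluded~\cite{WO}, and a driven system tends to heat
until its order is gone. Else, Bauer and Nayak~\cite{EBN} defined TTSB for
periodic drives and argued that many-body localization (MBL) stabilizes it in a
closed spin chain; see also Refs.~\cite{Khemani,vKKS}. Their case rests on
numerics and on a perturbation theory that assumes resonances to be harmless.
In this paper, we prove that a closed chain can have a stable TTSB phase.
The chain needs no disorder, and it tolerates a much larger class of
perturbations than MBL does. The price is that its sites are
infinite-dimensional: the model is not the spin-$1/2$ chain of Ref.~\cite{EBN}.

\paragraph{Definition of Stable Time Translation Symmetry-Breaking.}
Consider a ring of $L$ sites, with $L$ even, and a drive $H_0(\tau)$ of period
$1$. A perturbation is a sum $V(\tau)=\sum_X V_X(\tau)$ of bounded self-adjoint
terms, where $V_X$ acts on the set of sites $X$. The sets need not be connected
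and the time dependence need not be periodic. The strength of $V$ is
\begin{equation}\label{norm}
\|V\|_K=\sup_{x,I}\;2\int_I d\tau\sum_{X\ni x}K^{|X|}\,\|V_X(\tau)\|,
\end{equation}
where $I$ runs over the half-periods and $K$ is a constant. Instantaneous kicks
are allowed as limits. Pulse errors, stray fields and summable power-law
couplings are all covered, if they are weak enough. Our main interest is in
closed systems, but we also allow the $V_X$ to act on an environment with
arbitrary dynamics of its own.

Let $U(t)$ be the evolution under $H_0+V$ for $t$ periods, and let
$\sigma^z_x(t)=U(t)^\dagger\sigma^z_xU(t)$. Let $P$ project onto a subspace of
initial states that contains every configuration of the spins. We define:

{\bf Stable TTSB}: there are $\epsilon_0,c>0$ such that, for all large $L$,
all $x$, all $t\le e^{cL}$ and \emph{every} $V$ with $\|V\|_K\le\epsilon_0$,
\[
\big\|[\sigma^z_x(t)-(-1)^t\sigma^z_x]\,P\big\|\le\tfrac12 .
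\]

This is a quantitative form of the dynamical criterion TTSB-1 of
Ref.~\cite{EBN}, restricted to the range of $P$. It includes the exponential
lifetime seen numerically there, and it makes the phase an open set of drives.

\paragraph{Localization, Prethermalization and Dissipation.}
Three mechanisms have been used to protect TTSB. The first is MBL. The proofs of
MBL in Refs.~\cite{Imbrie,DHH,Borgnia} concern static chains, and they assume
either limited level attraction or a heavy-tailed distribution of weak links.
The second is prethermalization, which is rigorous and needs no disorder. It
guarantees a lifetime exponential in the inverse perturbation strength, but not
one that grows with $L$~\cite{ADHH,EBN2}.

The third is error correction. Noisy cellular automata can oscillate forever
\cite{Bennett90}, and this underlies the absolutely stable time crystals of
Refs.~\cite{Machado,McGinley,DST}, which are the closest to ours. Those systems
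are open: a bath or a reset removes the entropy produced by errors. In one
dimension, Ref.~\cite{Machado} also invokes the hierarchical automaton of
G\'acs~\cite{Gacs}. Without entropy removal, noisy reversible circuits of bits or
qubits forget their input~\cite{ABIN,Taati}. To our knowledge, the result below
is the first published proof of stable TTSB in a closed, locally interacting
chain.

We avoid entropy removal by never erasing anything, as in Bennett's reversible
computation~\cite{Bennett73}. Each gate stores all that it receives and sets the
spins by examining the stored history. The rule for doing so is adapted from
Byzantine fault tolerance. There, a message is relayed along all paths and is
accepted if a plausible set of faults accounts for every dissenting
path~\cite{Dolev,HM,MT}.

\paragraph{Model and Soluble Point.}
Each site has basis states $\ket{s,m}$, where $s=\pm1$ is the value of $\sigma^z$
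and $m=0,1,2,\dots$ is the oscillator level. We call $(s,m)$ a \emph{symbol}.
Fix $K=2^{132}$ and an integer $M\ge K^4$. A symbol is
\begin{itemize}
\item a \emph{record} if $m$ is a positive even multiple of $M$;
\item \emph{junk} if $m$ is an odd multiple of $M$;
\item \emph{plain} otherwise, in particular if $m<M$.
\end{itemize}
Let $P$ project onto the configurations in which all symbols are plain.

List the ordered pairs of symbols $(a,b)$ by increasing maximum level, and set
$\nu(a,b)=2Mk$ for the $k$th pair. A record of level $\nu(a,b)$ is said to
\emph{contain} $a$ and $b$. Unless both $a$ and $b$ are junk, the two-site gate
acts as
\begin{equation}\label{gate}
G\ket a\ket b=\ket{D_0(a,b),\nu(a,b)}\,\ket{D_1(a,b),\nu(a,b)},
\end{equation}
with spins $D_0,D_1$ defined below. This map is injective. The pairs of junk
symbols form a countably infinite set, and so do the pairs outside the image of
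Eq.~(\ref{gate}). Any bijection between these two sets completes $G$ to a
permutation of the basis, and hence to a unitary. The Floquet operator is
\begin{equation}
\Uf=\prod_{x\ \mathrm{odd}}G_{x,x+1}\prod_{x\ \mathrm{even}}G_{x,x+1}.
\end{equation}
Writing $G=e^{-ih/2}$ with $\|h\|\le2\pi$, we generate $\Uf$ by applying $h$ to
the even bonds for half a period and then to the odd bonds. Thus $H_0(\tau)$ is
bounded on each bond and invariant under translation by two sites. The gate does
not depend on $L$ or $V$.

To define $D_0$ and $D_1$, label the past of a gate by \emph{cells} $(y,j)$ with
$y\equiv j\pmod 2$. The gate itself is $(0,0)$, and $(y,j)$ is the gate that
acted on sites $y,y+1$ at a \emph{depth} of $j$ layers earlier. Its left and
right inputs come from $(y-1,j+1)$ and $(y+1,j+1)$.

A word $w\in\{-1,+1\}^r$ has a \emph{path}, made of the cells $(y_j,j)$ with
$y_j=w_1+\dots+w_j$ and $0\le j<r$. Its \emph{end site} is
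$y_{r-1}+(1+w_r)/2$. To \emph{read} $w$ from $(a,b)$, select $a$ if $w_1=-1$ and
$b$ otherwise. If the selected symbol is a record, use $w_2$ in the same way to
select one of the two symbols it contains, and so on. The word can be read if
the first $r-1$ selections are records, and it then yields the $r$th selection.

Distances are measured in the sup norm. Let $\rho(c)$ be the distance from a
cell $c$ to the nearer of the \emph{anchors} $(0,0)$ and $(0,r-1)$. A
\emph{chain} of length $n$ is a sequence of $n$ cells, consecutive ones being at
distance at most $2$. It is \emph{$r$-anchored} if $\rho\le3n$ on all of its
cells. A set $F$ of cells with depths in $[0,r-1]$ is \emph{$r$-sparse} if every
$r$-anchored chain of length $n$ contains fewer than $n/8$ distinct cells of $F$.

For $e\in\{0,1\}$, we say that $(a,b)$ \emph{supports} $(r,s)$ at $e$ if there is
an $r$-sparse set $F$ with the following property. Every word of length $r$
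whose path avoids $F$ can be read and yields a plain symbol, and this symbol has
spin $s$ whenever the end site is $e$. In words, the history is consistent, apart
from sparse faults, with site $e$ having started $r$ layers ago with spin $s$.
At most one pair $(r,s)$ is supported at $e$ (Lemma 2 of the Supplementary
Materials). We set
\begin{equation}\label{decoder}
D_e(a,b)=(-1)^{\lfloor r/2\rfloor}s
\end{equation}
if there is one, and $D_e(a,b)=+1$ otherwise.

The soluble point is $V=0$. Starting from plain symbols, every record is then
truthful and $F=\varnothing$ serves for every gate. Hence
$\sigma^z_x(t)P=(-1)^t\sigma^z_xP$ exactly.

\paragraph{Stability of TTSB.}
Our main result is the following.

{\bf Theorem.} {\it Suppose that $\|V\|_K\le\epsilon\le1$. For every site $x$ and
every integer $t$ with $1\le t\le2^{L/8192}/(16L)$,}
\begin{equation}\label{main}
\big\|[\sigma^z_x(t)-(-1)^t\sigma^z_x]\,P\big\|\le\epsilon .
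\end{equation}

The model therefore has stable TTSB. In the limit $L\to\infty$, the bound holds
at all times. If the initial state lies in the range of $P$ and has
$\sigma^z_x=s_x$, then a measurement after $t$ periods gives $(-1)^ts_x$ except
with probability $\epsilon^2/4$.

The proof is given in the Supplementary Materials and has two parts. The first
is classical. Suppose that the gates in a set $F$ act arbitrarily and all others
act as $G$. Junk cannot block a fault-free path, because one input that is not
junk is enough for Eq.~(\ref{gate}) to apply. Every fault-free path thus reports
the truth, and Eq.~(\ref{decoder}) returns the right spin if $F$ is sparse.

The second part deals with interference. A Hamiltonian perturbation produces a
superposition of fault sets, so a union bound on probabilities is not available.
We use inclusion--exclusion for amplitudes, as in Refs.~\cite{AGP,AKP}; see
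Refs.~\cite{TK,Han} for recent work on coherent errors in codes. The difficulty
is that inclusion--exclusion involves unions of dangerous sets, and a union of
dense chains need not be dense. We therefore show that every set that is not
sparse contains a \emph{thick} set. Thick sets are closed under unions, and
there are few enough of them to sum over.

\paragraph{Implications of TTSB.}
The oscillations are accompanied by long-range order. Start from a plain
configuration with spins $s_x$, and average the state over $t=1,\dots,2N$ within
the range of the theorem. For a closed system with periodic $V$, the result is
invariant under one period up to $1/N$ in trace norm. With $p=\epsilon^2/4$, it
obeys
\[
|\langle\sigma^z_x\rangle|\le p,\qquad
s_xs_y\langle\sigma^z_x\sigma^z_y\rangle\ge1-4p
\]
at all separations. For small $\epsilon$, cluster decomposition therefore fails.
The outcomes of measuring the two spins have mutual information at least
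$h_2(\frac{1-p}{2})-h_2(2p)$, where $h_2$ is the binary entropy, and this bounds
the quantum mutual information from below. The bound tends to $\ln2$ as
$\epsilon\to0$, the value that Ref.~\cite{EBN} associates with cat eigenstates.

The oscillators need not be cold. Equation~(\ref{main}) extends, with
$\epsilon+4/K$ in place of $\epsilon$, to oscillators prepared at any
temperature.

Two features of the theorem are forced by the class of perturbations. No drive
can have a lifetime longer than $e^{O(L)}$ at fixed $\epsilon$, so the order is
collective and its scaling with $L$ is optimal. Moreover, no brickwork circuit
with finite-dimensional sites has stable TTSB in our sense. These statements,
and the extension to hot oscillators, are derived at the end of the
Supplementary Materials.

\paragraph{Discussion.}
The same proof gives period $n$: replace the spin by a $\mathbb Z_n$ variable
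and the sign in Eq.~(\ref{decoder}) by a shift. It also applies to arrays of
chains in any dimension, with perturbations that couple them, since the other
chains can be counted as an environment.

The oscillators are not a protected reservoir. A perturbation may act on any of
their levels, and one fault may overwrite a site completely. Their role is to
let a reversible gate duplicate its input without a supply of blank ancillas.
The chain heats without bound while its spins stay ordered.

The result has clear limits. It does not settle the stability of the
spin-$1/2$ model of Ref.~\cite{EBN} against periodic perturbations. It does not
establish the eigenstate criterion TTSB-2, and it does not cover every initial
state of the oscillators. The gate is intricate and the constants are far from
practical. What the theorem shows is that a stable Floquet time crystal in a
closed chain requires neither localization nor dissipation.

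\clearpage
\section{Supplementary Materials}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\subsection{Uniqueness of the Decoded Spin}

The first lemma is a version of the contour argument for oriented
percolation~\cite{Durrett}.

{\bf Lemma 1.} {\it Suppose that $B$ meets the path of every word of length $r$
with end site $e$. Then, for some $n$, there is a chain of length $n$ that
contains at least $n/4$ distinct cells of $B$, has depths in $[0,r-1]$, and lies
within distance $3n$ of a single anchor.}

{\it Proof.} The paths in question are the directed paths from $o=(0,0)$ to
$o'=(y',r-1)$, where $y'\in\{e-1,e\}$ has the parity of $r-1$. In particular
$|y'|\le1$. If $o\in B$, take the chain consisting of $o$.

Otherwise, the union of these paths is a rectangle of the square lattice, tilted
by $45^\circ$. Draw it with $o$ at the top. Let $A$ be the set of its cells that
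can be reached from $o$ by a directed path avoiding $B$, so that $o'\notin A$.
The edges with exactly one end in $A$ separate $o$ from $o'$. Choose a minimal
separating subset of them, with $n$ edges. By planar duality, these edges are
crossed by a dual path from the left boundary to the right boundary, with steps
$(\pm1,\pm1)$, which keeps the component of $o$ on its left. The connected set
$A$ lies in that component. A step to the right has the shallower end of the
crossed edge on its left. That end is therefore in $A$ and the deeper end is
not, so the deeper end is in $B$.

The dual path starts at $(-k,k-1)$ or at $(y'-k,r-k)$, for some $k\ge1$. Its
start is thus $k$ columns to the left of a point $q\in\{o,o'\}$, and at distance
$k$ from $q$. Likewise, it ends strictly to the right of $o$ or of $o'$, and so
not to the left of $q$. Hence $n\ge k$, and more than $n/2$ of its steps go to
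the right.

List the deeper ends of the $n$ crossed edges. Each is at distance $1$ from both
ends of its dual step. They therefore form a chain within distance $k+n\le2n$ of
$q$, and within $3n$ of an anchor. A cell is the deeper end of at most two edges,
so at least $n/4$ distinct cells of the chain lie in $B$. \hfill$\square$

{\bf Lemma 2.} {\it A pair of symbols supports at most one $(r,s)$ at $e$.}

{\it Proof.} Let $(r,s)$ and $(r',s')$ be supported by means of $F$ and $F'$,
with $r\le r'$. Suppose that $F\cup F'$ meets the path of every word of length
$r'$ with end site $e$. Lemma 1 gives an $r'$-anchored chain $\Gamma$ of length
$n$ with at least $n/4$ distinct cells in $F\cup F'$. Fewer than $n/8$ of them
are in $F'$, so more than $n/8$ are in $F$.

We claim that $\Gamma$ is also $r$-anchored. This is clear if its anchor is
$(0,0)$. Otherwise its cells have $|y|\le3n$ and depths in
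$[r'-1-3n,r'-1]$. Since $\Gamma$ meets $F$, that interval also contains $r-1$.
So $\Gamma$ lies within $3n$ of $(0,r-1)$. This contradicts the sparseness of
$F$.

Hence some word $w$ of length $r'$ with end site $e$ has a path avoiding
$F\cup F'$. Its first $r$ letters yield a plain symbol. If $r<r'$, that symbol
would also have to be a record, because $w$ can be read. Thus $r=r'$, and $s=s'$
is the spin of that symbol. \hfill$\square$

\subsection{Correction of Sparse Faults}

Fix $x$ and $t$, and put $r=2t$. Let $\cG$ be the set of the $tL$ gates applied
up to time $t$. Choose coordinates in which the last gate acting on $x$ is
$(0,0)$, so that $x=e\in\{0,1\}$. Identify $\cG$ with the cells having
$0\le j<r$ and $-L/2<y\le L/2$. For $F\subset\cG$, let $\tilde F$ be its
$L$-periodic extension in $y$.

We remove the dynamics of any environment by passing to its interaction picture,
which leaves the norms $\|V_X\|$ unchanged. For $z\in[0,1]^{\cG}$, multiply each
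$V_X(\tau)$ by $\prod_cz_c$, where $c$ runs over the gates of the current layer
that touch $X$. Let $U_z$ be the resulting evolution, and define
\begin{equation}
\Phi(z)=\big[\sigma^z_xU_z-(-1)^tU_z\sigma^z_x\big]P .
\end{equation}
We write $\Phi(F)$ when $z$ is the indicator function of $F$. The left-hand side
of Eq.~(\ref{main}) equals $\|\Phi(\cG)\|$.

{\bf Lemma 3.} {\it If $\tilde F$ is $r$-sparse, then $\Phi(F)=0$.}

{\it Proof.} No remaining term of $V$ touches a gate outside $F$. Each layer is
therefore the tensor product of $G$ on those gates with some unitary on
everything else. Start from a plain configuration and expand in the symbol basis
after every layer. In each history with nonzero amplitude, the gates outside $F$
act as the permutation $G$. Fix such a history and extend it periodically.

Take a word $w$ of length $r$ whose path avoids $\tilde F$. The deepest gate on
the path has plain inputs, so both of its outputs are records containing those
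inputs. One of these records enters the next gate on the path. That gate obeys
Eq.~(\ref{gate}) whatever its other input is. By induction, $w$ can be read from
the inputs of $(0,0)$, and it yields the initial symbol at its end site. Those
inputs therefore support $(2t,s_x)$ at $e$, where $s_x$ is the initial spin.

By Lemma 1 and sparseness, at least one such word exists. So the gate $(0,0)$
also obeys Eq.~(\ref{gate}). By Lemma 2, it writes the spin $(-1)^ts_x$ on site
$x$. This holds in every history and for every plain configuration.
\hfill$\square$

\subsection{Amplitudes of Faults}

Put $\eta=1/(K-1)$, so that $2\eta\le2^{-130}$. For $S\subset\cG$, define
\begin{equation}
\Delta_S\Phi=\sum_{S'\subset S}(-1)^{|S\setminus S'|}\,
\Phi\big(S'\cup(\cG\setminus S)\big).
\end{equation}
The following estimate adapts the argument of Ref.~\cite{AKP}.

{\bf Lemma 4.} {\it If $S\neq\varnothing$, then
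$\|\Delta_S\Phi\|\le2\epsilon\,\eta^{|S|}$.}

{\it Proof.} $\Delta_S\Phi$ is the integral over $[0,1]^S$ of the mixed
derivative $\partial_S\Phi$, with $z_c=1$ outside $S$. The Hamiltonian $H$ is
affine in each $z_c$. By Duhamel's formula, $\partial_SU_z$ is a sum over the
partitions $\pi$ of $S$. Each summand is a time-ordered integral of unitary
propagators, with one insertion of $-i\partial_BH$ for each block $B\in\pi$.
Hence
\[
\|\partial_SU_z\|\le Y(S):=\sum_\pi\prod_{B\in\pi}a(B).
\]
Here $a(B)$ is the sum of $\int\|V_X\|\,d\tau$, taken during the layer of $B$,
over the sets $X$ that touch all gates of $B$. It is zero if $B$ does not lie in
one layer.

A set $X$ touches at most $|X|$ gates in a layer, and each gate has two sites.
Since $1+\eta^{-1}=K$, Eq.~(\ref{norm}) gives, for every gate $c$,
\[
\sum_{B\ni c}a(B)\,\eta^{-|B|}
\le\sum_{X\text{ touching }c}K^{|X|}\int\|V_X\|\,d\tau\le\epsilon .
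\]
Fix $c\in S$. Then $Y(S)=\sum_{c\in B\subset S}a(B)\,Y(S\setminus B)$, with
$Y(\varnothing)=1$. As $\epsilon\le1$, induction on $|S|$ gives
$Y(S)\le\epsilon\eta^{|S|}$. Finally,
$\|\partial_S\Phi\|\le2\|\partial_SU_z\|$. \hfill$\square$

\subsection{Thick Sets}

Let $\ell=2^J$ be the largest power of two not exceeding $L/4$. A \emph{box} of
level $i$, for $0\le i\le J$, is a nonempty intersection of $\cG$ with a dyadic
square of side $2^i$. It is \emph{active} if $i=0$, or if $\rho\ge2^i$ on all of
its cells. Sub-boxes of active boxes are active. With $\gamma=2^{-13}$, define
the quotas
\begin{equation}
\varphi_i=\gamma2^{i/2}\quad(i<J),\qquad\varphi_J=\gamma\ell .
\end{equation}
A set $S\subset\cG$ is \emph{thick} if every active box of level $i$ that meets
$S$ contains at least $\varphi_i$ cells of $S$. A union of thick sets is thick.

{\bf Lemma 5.} {\it If $\tilde F$ is not $r$-sparse, then $F$ contains a nonempty
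thick set.}

{\it Proof.} Take an $r$-anchored chain of length $n$ with at least $n/8$
distinct cells in $\tilde F$. If $n\le\ell$, put $n'=n$. Otherwise put
$n'=\ell$, cut the chain into at most $2n/\ell$ pieces of length at most $\ell$,
and keep a piece with the most cells in $\tilde F$. In either case we have a
chain of length at most $n'$ with at least $n'/16$ distinct cells in $\tilde F$.

Reduce $y$ modulo $L$, and call the image $\Gamma$. The chain is narrower than
$L$, so $|\Gamma\cap F|\ge n'/16$. An active box of level $i$ that meets $\Gamma$
has $2^i\le3n'$. For $n'=\ell$ this follows from $i\le J$. Otherwise it follows
from anchoring, since the reduction does not increase $\rho$.

For such a level $i$, cut the chain into $\lceil n'/2^i\rceil\le4n'/2^i$ pieces
of length at most $2^i$. Each piece has diameter less than $2^{i+1}$. The
reduction splits it into at most two parts, each meeting at most nine boxes of
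level $i$. So $\Gamma$ meets at most $72n'/2^i$ of those boxes.

Starting from $\Gamma\cap F$, repeatedly empty any active box whose content is
nonzero but below its quota. Each box is emptied at most once. The number of
cells removed is at most
\[
\sum_{i=0}^J\frac{72n'}{2^i}\,\varphi_i
\le72\gamma n'\Big(1+\sum_{i\ge0}2^{-i/2}\Big)<\frac{n'}{16}.
\]
What remains is nonempty and thick. \hfill$\square$

{\bf Lemma 6.} {\it If $t\le2^{L/8192}/(16L)$, then}
\begin{equation}\label{sum}
\sum_{S\neq\varnothing\ \mathrm{thick}}(2\eta)^{|S|}\le\tfrac12 .
\end{equation}

{\it Proof.} The maximal active boxes partition $\cG$, and a set is thick
exactly when its intersection with each of them is thick. For such a box $Q$,
let $Z_Q$ be the sum in Eq.~(\ref{sum}) restricted to $S\subset Q$. The full sum
is then $\prod_Q(1+Z_Q)-1$.

Put $q_i=\max(1,\varphi_i)$, and let $Q$ have level $i$. A thick set
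$S\subset Q$ with $k\ge1$ cells has $k\ge q_i$, and it meets at most $k/q_{i'}$
boxes of each level $i'\le i$. It is determined by giving four bits for each
occupied box of positive level, in depth-first order, to say which quarters are
occupied. This code is prefix-free. Its length is at most $116k$, because
\[
\sum_{i'\ge1}1/q_{i'}\le26+\sum_{u\ge1}2^{-u/2}<29 .
\]
There are thus at most $2^{116k}$ such sets. With $\theta=2^{-14}$, we obtain
$Z_Q\le\sum_{k\ge q_i}\theta^k\le2\theta^{q_i}$.

A maximal active box of level $i<J$ has an inactive parent, which contains a
cell with $\rho<2^{i+1}$. There are at most nine such parents per anchor, and
hence at most $72$ such boxes. There are at most $tL$ boxes of level $J$.
Using $\sum_{i<J}\theta^{q_i}\le28\theta$ and $\ell>L/8$, we find
\[
\sum_QZ_Q\le144\cdot28\,\theta+2tL\,2^{-L/8192}\le\tfrac14+\tfrac18 .
\]
The claim follows from $e^{3/8}-1<\frac12$. \hfill$\square$

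\subsection{Proof of the Theorem}

Let $b(F)=1$ if $F$ contains a nonempty thick set, and $b(F)=0$ otherwise.
Introduce the M\"obius coefficients of $\Phi$ and $b$ by
\[
\Phi(F)=\sum_{S\subset F}\hat\Phi(S),\qquad b(F)=\sum_{S\subset F}\hat b(S).
\]
Explicitly, $\hat b(S)=\sum_{F\subset S}(-1)^{|S\setminus F|}b(F)$, and likewise
for $\hat\Phi$. Hence $\hat b(\varnothing)=0$ and $|\hat b(S)|\le2^{|S|}$.

Suppose that $S$ is not thick. The union of its thick subsets is thick, so it
omits some $c\in S$. For $F\subset S$, the value $b(F)$ does not depend on
whether $c\in F$. The terms of $\hat b(S)$ then cancel in pairs, and
$\hat b(S)=0$.

If $b(F)=0$, Lemmas 3 and 5 show that $\Phi$ vanishes on every subset of $F$, so
$\hat\Phi(F)=0$. It follows that
\begin{align}
\Phi(\cG)&=\sum_Fb(F)\,\hat\Phi(F)
=\sum_S\hat b(S)\sum_{F\supset S}\hat\Phi(F)\nonumber\\
&=\sum_{S\neq\varnothing\ \mathrm{thick}}\hat b(S)\,\Delta_S\Phi .
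\end{align}
Lemmas 4 and 6 now give
\[
\|\Phi(\cG)\|\le2\epsilon\sum_{S\neq\varnothing\ \mathrm{thick}}(2\eta)^{|S|}
\le\epsilon ,
\]
which is Eq.~(\ref{main}). \hfill$\square$

\subsection{Hot Oscillators and Limits on Stability}

\paragraph{Hot oscillators.}
Let the spins be in any state and the oscillators in a product of states, each
with weight at most $1/M$ on the levels that are not plain. Every thermal state
qualifies: its populations $p_m$ decrease with $m$, so
$\sum_{k\ge1}p_{kM}\le1/M$. Purify each oscillator using the environment. The
purification is obtained from a plain state by a rotation through an angle of at
most $\arcsin M^{-1/2}\le2K^{-2}$, acting on that oscillator and its purifier.
These rotations commute with every $\sigma^z_x$. Counted as an initial kick, they
add at most $4/K$ to $\|V\|_K$. The purified state $\psi$ therefore obeys
\[
\big\|[\sigma^z_x(t)-(-1)^t\sigma^z_x]\psi\big\|\le\epsilon+4/K,
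\]
provided that the right-hand side is at most $1$.

\paragraph{Optimality of the lifetime.}
Take any drive. Once per period, couple each site to a fresh copy of itself by
$e^{\pm i\alpha\,\mathrm{SWAP}}$, with $\alpha=\epsilon/(2K)$ and independent
random signs. Every realization has $\|V\|_K\le\epsilon$. On average, each site
is replaced with probability $\sin^2\alpha$, independently of the others. The
trace distance between any two averaged states then shrinks by a factor
$1-\sin^{2L}\alpha$ or less per period. After a time of order
$(\sin\alpha)^{-2L}$, opposite initial spins can no longer be told apart.

\paragraph{Finite-dimensional sites.}
This is the entropy argument of Ref.~\cite{ABIN}. Consider a brickwork circuit
with sites of dimension $q$. Once per period, apply to each site a fixed weak
nonscalar kick, conjugated by an independent Haar-random unitary. On average this
depolarizes each site with some probability $p>0$. For $n$ sites, such a step
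multiplies the entropy deficit $n\ln q-S$ by at most $1-p$~\cite{ABIN,MSW}.
A site at time $t$ depends on at most $4t$ initial sites, so the deficit of its
averaged state is at most $4t(1-p)^t\ln q$. The averaged oscillation therefore
decays in a time independent of $L$, and stable TTSB fails.

\end{document}
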